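\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SAT}{\mathbb{SAT}}
\newcommand{\bfPhi}{\mathbf{\Phi}}
\newcommand{\bfPsi}{\mathbf{\Psi}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfu}{\mathbf{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Failure of sequential local algorithms for the random NAE-$K$-SAT problem at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gamarnik and Sudan that balanced sequential local algorithms of bounded radius fail on the random NAE-$K$-SAT problem when $K$ is large and the clause density exceeds $(1+o_K(1))\frac{2^{K-1}}{K}\ln^2K$. The proof shows more: the conclusion holds for every $K\ge2$, every positive density and every local rule, balanced or not.

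Our approach does not use the geometry of the set of solutions. We regard the input as a random sample of the clauses of a denser formula, in which every assignment violates linearly many clauses. The algorithm necessarily makes many mistakes on the denser formula. After a light pruning, linearly many of these mistakes are decided in disjoint neighborhoods of bounded size, and with high probability the sample reproduces one of these neighborhoods exactly.
\end{abstract}

\section{Introduction}

In this work we revisit a lower bound for decimation algorithms on random constraint satisfaction problems. Such algorithms fix one variable at a time, simplify the formula, and never backtrack. The best known examples come from statistical physics and are guided by Belief Propagation (BP) or Survey Propagation (SP). Gamarnik and Sudan~\cite{GS14} placed the versions with a bounded number of message passing rounds in a general class, the \emph{sequential local algorithms}, and used a clustering property of the solution space to prove a negative result for this class. We show that their result has an elementary proof in which clustering plays no part.

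\subsection{Our setting and results}

A Not-All-Equal-$K$-SAT (NAE-$K$-SAT) clause consists of $K$ literals and requires that they do not all take the same value. We consider a formula with $\lfloor dn\rfloor$ independent random clauses on $n$ variables, where the \emph{density} $d$ is constant. A sequential local algorithm visits $x_1,\ldots,x_n$ in turn. It sets each variable by tossing a coin, whose bias is a function $\tau$ of the radius-$r$ neighborhood of that variable in the current simplified formula.

The main theorem of~\cite{GS14} (Theorem 2.4 there) reads as follows. Given $\epsilon>0$, let $K$ be sufficiently large, let $d>(1+\epsilon)2^{K-1}\ln^2K/K$, let $r$ be fixed, and let $\tau$ be \emph{balanced}, that is, symmetric between $0$ and $1$. Then the probability that the algorithm outputs a satisfying assignment tends to zero. Our Theorem~\ref{theorem:Main} has the same conclusion for all $K\ge2$, all $d>0$ and all $\tau$. Its proof is self-contained, and the only probabilistic inequalities in it are Markov's inequality and the union bound.

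The other lower bounds we know for whole classes of such algorithms rest, like~\cite{GS14}, on forbidden overlaps between solutions. Bresler and Huang~\cite{BH21} treated local and low degree algorithms for random $K$-SAT at densities above about $4.911\cdot2^K\ln K/K$, and showed that these algorithms simulate the sequential local ones. Huang and Sellke~\cite{HS25} strengthened the low degree bound. Yung~\cite{Yun24} adapted the overlap method to a family of sequential local algorithms for random $K$-XORSAT. In a different direction, Coja-Oghlan~\cite{CO11} and Hetterich~\cite{Het16} analyzed the particular BP and SP recursions on random $K$-SAT, with no bound on the number of rounds.

\subsection{Techniques}

The proof in~\cite{GS14} first excludes certain tuples of nearly equidistant solutions. It then builds such a tuple from a successful algorithm, using a bound on the range of influence of every variable, an interpolation between random seeds, a concentration inequality and a convexity argument. We need none of these steps.

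Instead we generate the input $\Phi$ by keeping a constant fraction of the clauses of a random formula $\Psi$, whose density is a constant so large that every assignment violates $3n$ clauses. We cut the list of variables into $q$ consecutive blocks, for a large constant $q$. Deleting at most $n$ clauses from $\Psi$ gives a formula $\Theta$ in which no two variables of one block are within distance $r$. On $\Theta$ the algorithm in effect runs in $q$ parallel rounds, so each decision is determined within distance $qr$. Its output violates at least $2n$ clauses of $\Theta$, simply because every assignment does. If $\Phi$ coincides with $\Theta$ around even one of these clauses, the algorithm repeats the mistake on $\Phi$. There are linearly many independent chances for this, each of constant probability.

The ingredients have precedents. Defeating a local algorithm by comparison with an unsolvable instance goes back to Linial's lower bound for coloring trees~\cite{Lin92}. The inability of bounded-radius rules to meet all constraints exactly is also familiar from colorings of lattices~\cite{HSW17} and from the distributed Lov\'asz Local Lemma~\cite{BFH16}. Running a sequential algorithm in parallel on classes of mutually distant nodes is standard in distributed computing~\cite{EMR14,GKM17}. The pruning is an instance of the deletion method of Erd\H{o}s~\cite{Erd59}, and the passage from a binomial to a fixed number of clauses is routine for random graphs~\cite{JLR00}. Our contribution is to combine these through the coupling of $\Phi$ with $\Psi$. We have not found this argument, or the extension to all densities, in the literature.

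\subsection{Contrast with positive results and with overlap-based bounds}

Failure at every density may seem to conflict with the success of the Unit Clause algorithm at densities of order $2^K/K$~\cite{AKKT02}, since~\cite{GS14} lists that algorithm among the sequential local ones. However, the version that succeeds gives priority to variables in unit clauses. Its order depends on the formula, so it falls outside the formal definition in~\cite{GS14}, which is the one we use. Yung~\cite{Yun24} also points out this distinction. Likewise, the positive result of~\cite{CCK25} for BP-guided decimation on $K$-XORSAT does not restrict BP to a bounded number of rounds.

The overlap method retains consequences that our argument does not give. The fraction of violated clauses that we exhibit is tiny and decreases with $r$, whereas at high density overlaps yield a fraction independent of $r$ (see~\cite{BH21} for $K$-SAT). Also, the later journal version~\cite{GS17} of~\cite{GS14} lets $r$ grow moderately with $n$. Our proof tolerates $r$ up to a small multiple of $\ln\ln\ln n$, and we do not claim the range of~\cite{GS17}.

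\subsection{Future work}

For constant $r$ and a fixed order, there is no density threshold for finding exact solutions. It would be interesting to determine how fast $r$ must grow before some rule succeeds, as a function of the density, and how the answer changes when the algorithm may choose the order.

\paragraph{Organization and notational conventions.}
Section~\ref{section:Statement} contains the definitions and the main result. Section~\ref{section:Local} gives a deterministic lemma about the algorithm, and Section~\ref{section:Dense} a first moment lemma about the denser formula. Section~\ref{section:Proof} combines the two. Limits are taken as $n\to\infty$, with $K$, $d$ and $r$ fixed unless stated otherwise. Random formulas and random vectors are set in boldface.

\section{Formal statement of main result}\label{section:Statement}

We recall the model of~\cite{GS14} and then state the theorem.

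\subsection{The NAE-$K$-SAT problem}

A \emph{formula} $\Phi$ on the variables $x_1,\ldots,x_n$ is a list of clauses, each made of $K$ literals on distinct variables. An assignment $\sigma:\{x_1,\ldots,x_n\}\to\{0,1\}$ \emph{violates} a clause if it gives all $K$ literals the same value. We write $\SAT(\Phi)$ for the set of assignments that violate no clause. A \emph{subformula} has some of the clauses of $\Phi$ and all $n$ variables.

\paragraph{Reduced instances.}
Once some variables have received values, the formula is \emph{reduced} as follows. These variables are removed, together with the clauses that are already satisfied or violated. Any other clause that has lost literals keeps its remaining ones and carries a sign: $+$ if the lost literals were all $1$, and $-$ if they were all $0$.

\paragraph{Random instances.}
The random formula $\bfPhi(n,dn)$ consists of $\lfloor dn\rfloor$ independent clauses, each uniform among the $2^K\binom nK$ possibilities.

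\paragraph{Factor graph and local neighborhoods.}
The \emph{factor graph} of a possibly reduced formula has a node for each variable and each clause, and joins each clause to its variables. Paths and distances always refer to this graph. A path of length $\ell\ge0$ is a sequence of $\ell+1$ distinct nodes in which consecutive nodes are adjacent. For a variable $x$ and even $t$, the \emph{neighborhood} $B_\Phi(x,t)$ is the instance, rooted at $x$, formed by the variables and clauses within distance $t$ of $x$. As $t$ is even, it contains all the variables of each of its clauses.

\subsection{Sequential local algorithms and the main result}

Fix an even $r>0$. A \emph{local rule} of radius $r$ is any function $\tau$ that assigns a number in $[0,1]$ to each possibly reduced neighborhood $B(x,r)$. We even allow it to depend on the names of the variables. The rule is \emph{balanced} if exchanging the signs $+$ and $-$ throughout a neighborhood changes its value from $\tau$ to $1-\tau$.

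\medskip
\noindent\textbf{$\tau$-decimation algorithm.} On input $\Phi$, start from $\Phi_0=\Phi$. For $i=1,\ldots,n$:
\begin{enumerate}
\item give $x_i$ the value $1$ with probability $\tau(B_{\Phi_{i-1}}(x_i,r))$, and the value $0$ otherwise;
\item reduce $\Phi_{i-1}$ by this value to obtain $\Phi_i$.
\end{enumerate}
The algorithm runs to the end even if a clause is violated. Its output is denoted by $\sigma_{\Phi,\tau}$.

\begin{theorem}\label{theorem:Main}
For every $K\ge2$, every $d>0$, every even $r>0$ and every local rule $\tau$ of radius $r$,
\[
\lim_{n\to\infty}\pr\big(\sigma_{\bfPhi(n,dn),\tau}\in\SAT(\bfPhi(n,dn))\big)=0 .
\]
\end{theorem}

Theorem 2.4 of~\cite{GS14} is the special case in which $K\ge K_0(\epsilon)$, $d>(1+\epsilon)2^{K-1}\ln^2K/K$ and $\tau$ is balanced.

\subsection{BP-guided and SP-guided decimation}

Consider these two algorithms as defined in~\cite[Section 2.3]{GS14}. With a fixed number of message passing rounds, the decision for $x_i$ reads only a neighborhood of fixed radius in $\Phi_{i-1}$. The probability that the decision is $1$ is therefore a local rule. There is no need to check balance, and we obtain the following.

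\begin{coro}
For every $K\ge2$ and $d>0$, BP-guided and SP-guided decimation with a fixed number of rounds per step solve $\bfPhi(n,dn)$ with probability tending to zero.
\end{coro}

\section{Local algorithms on separated formulas}\label{section:Local}

In this section we identify formulas on which every decision of the algorithm is determined within a bounded distance.

\subsection{Fixing the random choices}

For $\bfu\in[0,1]^n$, let $\sigma_{\Phi,\bfu}$ be the output when step $i$ sets $x_i=1$ exactly if $u_i<\tau(B_{\Phi_{i-1}}(x_i,r))$. If $\bfU$ is uniform on $[0,1]^n$, then $\sigma_{\Phi,\bfU}$ has the law of $\sigma_{\Phi,\tau}$.

\begin{observation}\label{obs:OneStep}
For fixed $\bfu$, the value $\sigma_{\Phi,\bfu}(x_i)$ is determined by $B_\Phi(x_i,r)$ and the values $\sigma_{\Phi,\bfu}(x_j)$ of the variables $x_j$ in $B_\Phi(x_i,r)$ with $j<i$.
\end{observation}

Indeed, reduction only removes nodes from the factor graph, and its effect on a clause depends only on the values of the variables of that clause. So these data determine $B_{\Phi_{i-1}}(x_i,r)$.

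\subsection{Separated formulas}

Given a positive integer $q$, divide the variables into consecutive \emph{blocks}
\[
I_j=\{x_i:\ (j-1)n/q<i\le jn/q\},\qquad 1\le j\le q .
\]
Each variable shares its block with at most $n/q$ others.

\begin{definition}
A formula is \emph{$q$-separated} if no two distinct variables of the same block are within distance $r$.
\end{definition}

\begin{lemma}\label{lemma:Local}
Let $\Theta$ and $\Phi$ be formulas on $x_1,\ldots,x_n$, and suppose that $\Theta$ is $q$-separated. If $B_\Phi(x,qr)=B_\Theta(x,qr)$, then $\sigma_{\Phi,\bfu}(x)=\sigma_{\Theta,\bfu}(x)$ for every $\bfu$.
\end{lemma}

\begin{proof}
We show by induction on $j$ that for $x\in I_j$ it suffices to assume $B_\Phi(x,jr)=B_\Theta(x,jr)$. This assumption gives $B_\Phi(x,r)=B_\Theta(x,r)$. Let $y$ be a variable of this common neighborhood that is set before $x$. Since $\Theta$ is $q$-separated, $y\in I_k$ for some $k<j$; in particular there is no such $y$ when $j=1$. As $r+kr\le jr$, we have $B_\Phi(y,kr)=B_\Theta(y,kr)$, so by induction $y$ gets the same value in both runs. By Observation~\ref{obs:OneStep}, so does $x$.
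\end{proof}

\section{The random NAE-$K$-SAT problem at high density}\label{section:Dense}

In this section we show that a random formula of large constant density is far from satisfiable, is nearly separated, and has mostly small neighborhoods. Call a formula on $x_1,\ldots,x_n$ \emph{$(q,L)$-typical} if it has the following properties.
\begin{enumerate}
\item[(a)] Every assignment violates at least $3n$ clauses.
\item[(b)] At most $n$ paths of length at most $r$ join two distinct variables of the same block.
\item[(c)] At most $n$ clauses are \emph{crowded}. A clause is crowded if more than $L$ clauses, itself included, lie within distance $2qr$ of it.
\end{enumerate}

\begin{lemma}\label{lemma:Dense}
Let $D\ge3\cdot2^K$ be an integer and let $\delta>0$. There exist positive integers $q$ and $L$ such that, for all large $n$, the formula $\bfPhi(n,Dn)$ is $(q,L)$-typical with probability at least $1-3\delta$.
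\end{lemma}

\begin{proof}
The number $V$ of clauses violated by a fixed assignment is binomial with parameters $Dn$ and $2^{1-K}$. Hence
\[
\pr(V\le3n)\le2^{3n}\,\E[2^{-V}]=8^n(1-2^{-K})^{Dn}\le(8/e^3)^n .
\]
Summing over the $2^n$ assignments, (a) fails with probability at most $(16/e^3)^n$, which is below $\delta$ for large $n$.

For (b) and (c) we count paths. A random clause contains a given variable with probability $K/n$, and two given variables with probability at most $(K/n)^2$. The clauses are independent, so a given sequence of $\ell+1$ distinct nodes is a path with probability at most $(K/n)^\ell$. There are $(D+1)n$ nodes. The expected number of paths of length at most $t$ is therefore at most $A_tn$, where
\[
A_t=\sum_{\ell=0}^t(D+1)^{\ell+1}K^\ell .
\]
For the paths in (b), the first node leaves at most $n/q$ choices for the last, so their expected number is at most $A_rn/q$. By Markov's inequality, (b) fails with probability at most $A_r/q$. If (c) fails, there are more than $Ln$ paths of length at most $2qr$, which has probability at most $A_{2qr}/L$. Take $q=\lceil A_r/\delta\rceil$ and then $L=\lceil A_{2qr}/\delta\rceil$.
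\end{proof}

\section{Proof of Theorem~\ref{theorem:Main}}\label{section:Proof}

For a formula $\Psi$, let $\Psi[p]$ be the random subformula that keeps each clause independently with probability $p$. The next proposition says that the algorithm almost never solves such a sample of a typical formula. We deduce the theorem from it first and prove it afterwards.

\begin{proposition}\label{prop:Sample}
Let $\Psi$ be a $(q,L)$-typical formula, let $\bfu\in[0,1]^n$ and let $0<p\le1/2$. Then
\[
\pr\big(\sigma_{\Psi[p],\bfu}\in\SAT(\Psi[p])\big)\le\exp(-p^Ln/L).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theorem:Main}]
Fix an integer $D\ge\max(2d,\,3\cdot2^K)$ and a number $\delta>0$, and take $q,L$ from Lemma~\ref{lemma:Dense}. Put $m=\lfloor dn\rfloor$ and $p=m/(Dn)\le1/2$. Generate $\bfPsi=\bfPhi(n,Dn)$, the coins that define $\bfPsi[p]$, and the vector $\bfU$ independently. Consider the events
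\[
\mathcal S=\{\sigma_{\bfPsi[p],\bfU}\in\SAT(\bfPsi[p])\},\quad
\mathcal T=\{\bfPsi\text{ is $(q,L)$-typical}\},\quad
\mathcal M=\{\bfPsi[p]\text{ has $m$ clauses}\}.
\]
The number of kept clauses is binomial with integer mean $m$, so $m$ is the most likely of its $Dn+1$ values and $\pr(\mathcal M)\ge1/(Dn+1)$. The event $\mathcal M$ is independent of $\mathcal T$. Given $\mathcal M$, the formula $\bfPsi[p]$ consists of $m$ independent uniform clauses, independent of $\bfU$. Thus the probability in the theorem equals $\pr(\mathcal S\mid\mathcal M)$. By Lemma~\ref{lemma:Dense} and Proposition~\ref{prop:Sample}, for large $n$,
\begin{equation}\label{eq:Final}
\pr(\mathcal S\mid\mathcal M)\le\pr(\mathcal T^c)+\frac{\pr(\mathcal S\cap\mathcal T)}{\pr(\mathcal M)}
\le3\delta+(Dn+1)\exp(-p^Ln/L).
\end{equation}
The last term tends to zero because $p\to d/D>0$. Since $\delta$ was arbitrary, the theorem follows.
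\end{proof}

\subsection{Proof of Proposition~\ref{prop:Sample}}

\begin{proof}
Delete from $\Psi$ one clause of each path in (b). The resulting subformula $\Theta$ is $q$-separated. By (a), the assignment $\sigma_{\Theta,\bfu}$ violates at least $3n$ clauses of $\Psi$. At most $n$ of them were deleted, and at most $n$ are crowded in $\Psi$. This leaves at least $n$ violated clauses that belong to $\Theta$ and are not crowded.

Pick one of these, discard those within distance $2qr$ of it in $\Psi$, and repeat. Each pick uses up at most $L$ clauses, so we obtain $C_1,\ldots,C_s$ with $s\ge n/L$ and with pairwise distances greater than $2qr$. Let $N_k$ be the set of clauses within distance $qr$ of $C_k$ in $\Psi$. These sets are disjoint, and each has at most $L$ elements. Nothing so far depends on the sample $\Psi[p]$.

Let $\mathcal E_k$ be the event that, among the clauses of $N_k$, the sample keeps exactly those that belong to $\Theta$. The events $\mathcal E_1,\ldots,\mathcal E_s$ are independent. Each has probability at least $p^L$, since $p\le1-p$.

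Suppose that $\mathcal E_k$ occurs. Then $C_k$ is a clause of $\Psi[p]$. Let $x$ be a variable of $C_k$. Every clause of $B_\Psi(x,qr)$ is within distance $qr-1$ of $x$ and so lies in $N_k$. Hence $B_{\Psi[p]}(x,qr)=B_\Theta(x,qr)$, and Lemma~\ref{lemma:Local} gives $\sigma_{\Psi[p],\bfu}(x)=\sigma_{\Theta,\bfu}(x)$. This holds for all variables of $C_k$, so $\sigma_{\Psi[p],\bfu}$ violates $C_k$ as well.

The algorithm can therefore succeed only if no $\mathcal E_k$ occurs, and this has probability at most $(1-p^L)^s\le\exp(-p^Ln/L)$.
\end{proof}

\paragraph{Remarks.}
The same proof gives two extensions.
\begin{enumerate}
\item \emph{Slowly growing radius.} How large $n$ must be for~\eqref{eq:Final} to hold does not depend on $r$ or $\tau$. Since $A_t=e^{O(t)}$, our choices satisfy $\ln L=O(rA_r/\delta)$. If $r\le c\ln\ln\ln n$ for a small enough $c=c(K,d)>0$, then $L=(\ln n)^{o(1)}$ for each fixed $\delta$. Thus $p^L/L=n^{-o(1)}$, and the theorem still holds.
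\item \emph{Other constraints.} We used only two facts about NAE clauses: reduction acts on each clause separately, and a fixed assignment violates a random clause with probability $2^{1-K}$. For $K$-SAT and $K$-XORSAT this probability is $2^{-K}$ and $1/2$ respectively. With $D\ge\max(2d,\,6\cdot2^K)$ the proof covers these problems too.
\end{enumerate}

\begin{thebibliography}{AKKT02}

\bibitem[AKKT02]{AKKT02}
D.~Achlioptas, J.~H. Kim, M.~Krivelevich, and P.~Tetali, \emph{Two-coloring random hypergraphs}, Random Structures \& Algorithms \textbf{20} (2002), 249--259.

\bibitem[BFH$^+$16]{BFH16}
S.~Brandt, O.~Fischer, J.~Hirvonen, B.~Keller, T.~Lempi\"ainen, J.~Rybicki, J.~Suomela, and J.~Uitto, \emph{A lower bound for the distributed Lov\'asz Local Lemma}, Proc. STOC 2016; arXiv:1511.00900.

\bibitem[BH21]{BH21}
G.~Bresler and B.~Huang, \emph{The algorithmic phase transition of random $k$-SAT for low degree polynomials}, Proc. FOCS 2021; arXiv:2106.02129.

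\bibitem[CCK$^+$25]{CCK25}
A.~Chatterjee, A.~Coja-Oghlan, M.~Kang, L.~Krieg, M.~Rolvien, and G.~B. Sorkin, \emph{Belief Propagation guided decimation on random $k$-XORSAT}, Proc. ICALP 2025; arXiv:2501.17657.

\bibitem[CO11]{CO11}
A.~Coja-Oghlan, \emph{On belief propagation guided decimation for random $k$-SAT}, Proc. SODA 2011; arXiv:1007.1328.

\bibitem[EMR14]{EMR14}
G.~Even, M.~Medina, and D.~Ron, \emph{Best of two local models: local centralized and local distributed algorithms}, arXiv:1402.3796 (2014).

\bibitem[Erd59]{Erd59}
P.~Erd\H{o}s, \emph{Graph theory and probability}, Canadian Journal of Mathematics \textbf{11} (1959), 34--38.

\bibitem[GKM17]{GKM17}
M.~Ghaffari, F.~Kuhn, and Y.~Maus, \emph{On the complexity of local distributed graph problems}, Proc. STOC 2017; arXiv:1611.02663.

\bibitem[GS14]{GS14}
D.~Gamarnik and M.~Sudan, \emph{Performance of the Survey Propagation-guided decimation algorithm for the random NAE-$K$-SAT problem}, arXiv:1402.0052 (2014).

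\bibitem[GS17]{GS17}
D.~Gamarnik and M.~Sudan, \emph{Performance of sequential local algorithms for the random NAE-$K$-SAT problem}, SIAM Journal on Computing \textbf{46} (2017), 590--619.

\bibitem[Het16]{Het16}
S.~Hetterich, \emph{Analysing Survey Propagation guided decimation on random formulas}, Proc. ICALP 2016; arXiv:1602.08519.

\bibitem[HS25]{HS25}
B.~Huang and M.~Sellke, \emph{Strong low degree hardness for stable local optima in spin glasses}, arXiv:2501.06427 (2025).

\bibitem[HSW17]{HSW17}
A.~E. Holroyd, O.~Schramm, and D.~B. Wilson, \emph{Finitary coloring}, Annals of Probability \textbf{45} (2017), 2867--2898.

\bibitem[JLR00]{JLR00}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem[Lin92]{Lin92}
N.~Linial, \emph{Locality in distributed graph algorithms}, SIAM Journal on Computing \textbf{21} (1992), 193--201.

\bibitem[Yun24]{Yun24}
K.~Yung, \emph{Limits of sequential local algorithms on the random $k$-XORSAT problem}, Proc. ICALP 2024; arXiv:2404.17775.

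\end{thebibliography}

\end{document}
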